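\documentclass[aps,amsmath,amssymb,onecolumn,10pt]{revtex4}

\begin{document}

\title{Chaos and multistability in the Optomechanical Dicke Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by proposals to control the Dicke transition with a movable mirror, we analyse the semiclassical dynamics of a transversely pumped condensate in an optomechanical cavity. The phase portraits reported for this system contain steady states and, for positive back reaction, a simple limit cycle. We obtain all steady states and their exact linear stability conditions, and show that a weakly damped mirror can destabilize all of them. We then prove that the model has a chaotic phase. In the bad cavity limit, and for either sign of the back reaction, there is an open set of parameters with Smale horseshoes and an endless train of superradiant pulses. An explicit formula gives the mirror coupling at which this happens. At nearby couplings, any prescribed number of stable limit cycles can coexist. The mirror needs to shift the cavity resonance by only a vanishing fraction of its linewidth.
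\end{abstract}

\maketitle

\section{Introduction}

Cavity optomechanics studies the action of confined light on a mechanical oscillator \cite{AKM}. Radiation pressure can cool a mirror, set it into multistable self oscillation \cite{MHG} or make it chaotic \cite{BAF}. A transversely pumped Bose-Einstein condensate in a cavity, on the other hand, realizes the open Dicke model and its superradiant transition \cite{Dicke,Dimer,Baumann}. For fixed mirrors, Keeling, Bhaseen and co-workers \cite{KBS,BMSK} found two superradiant phases, called SRA and SRB, together with a strip of persistent oscillations at positive back reaction. A movable mirror was added in Refs.~\cite{Santos,AB,Zhao}, which concentrate on ground states, steady states and small fluctuations. Debnath and Bhattacherjee \cite{DB} included both the mirror and the back reaction. They solved the SRA equations numerically and reported the attractors of Ref.~\cite{BMSK} with displaced boundaries. More recently Schmid \textit{et al.} \cite{Schmid} found an inverted superradiant state in a Dicke model with a negative Kerr term, which is the effect of an instantaneously responding mirror. Chaos and homoclinic orbits were found numerically by Stitely \textit{et al.} \cite{Stitely} in an open Dicke model with unequal co- and counter-rotating couplings. In the condensate experiment these couplings are equal.

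In this paper, we keep the couplings equal and retain the full dynamics of the mirror. We first solve the steady state problem of Ref.~\cite{DB}, including stability, for arbitrary parameters. Our main results, in Secs.~\ref{chaos} and \ref{time}, are analytic proofs of chaos and of an unbounded number of coexisting stable limit cycles. To our knowledge neither has been reported for this model, even numerically. The proofs use Fenichel reduction, Melnikov's method and Shilnikov's theorem. Perturbative constructions of Shilnikov orbits in other systems can be found in Refs.~\cite{Rod,BP03}.

\section{The Model}

We take $N$ two level atoms, a cavity mode $a=a_1+ia_2$ and a mirror mode $b=b_1+ib_2$, with the Hamiltonian of Ref.~\cite{DB} ($\hbar=1$),
\begin{equation}
H=\omega_aS_z+\omega a^\dagger a+\omega_mb^\dagger b+\delta_0a^\dagger a(b+b^\dagger)+g(a+a^\dagger)(S_++S_-)+US_za^\dagger a .
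\label{H}
\end{equation}
Here $U$ is the back reaction and $\delta_0$ is the optomechanical coupling. The cavity and the mirror are damped at rates $\kappa$ and $\Gamma_m$, and $\omega_a,\omega_m,g,\kappa,\Gamma_m$ are positive. With
\[
n=|a|^2,\qquad W=\omega_a+Un,\qquad \chi=\omega+US_z+2\delta_0b_1,
\]
the semiclassical equations are
\begin{eqnarray}
\dot{\mathbf S}&=&(4ga_1,0,W)\times\mathbf S,\label{eS}\\
\dot a&=&-(\kappa+i\chi)a-2igS_x,\label{ea}\\
\dot b&=&-(\Gamma_m+i\omega_m)b-i\delta_0n.\label{eb}
\end{eqnarray}
All our results concern this six dimensional flow, with $|\mathbf S|=S=N/2$. Its trajectories are bounded, because $d|a|/dt\le-\kappa|a|+gN$. It commutes with the parity $(a,S_x,S_y)\to-(a,S_x,S_y)$.

For later comparison we note an elementary fact about the case $\delta_0=U=0$, $\omega\ne0$. Equation~(\ref{ea}) then gives $\ddot a_1+2\kappa\dot a_1+(\omega^2+\kappa^2)a_1=-2g\omega S_x$, so
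\begin{equation}
\frac{d}{dt}\Big[\dot a_1^2+(\omega^2+\kappa^2)a_1^2+\omega(\omega_aS_z+4ga_1S_x)\Big]=-4\kappa\dot a_1^2 .
\label{lyap}
\end{equation}
A solution with constant $a_1$ is a steady state, and there are at most four of these. By LaSalle's principle every trajectory converges to one of them. Any lasting motion at $U=0$, $\omega\neq0$ is therefore caused by the mirror.

\section{Superradiant phases and their stability}

We write
\[
\Omega^2=\omega_m^2+\Gamma_m^2,\qquad K=\frac{2\delta_0^2\omega_m}{\Omega^2},\qquad M(\mu)=\mu^2+2\Gamma_m\mu+\Omega^2,\qquad \omega_\pm=\omega\pm US .
\]
In a steady state Eq.~(\ref{eb}) gives $\chi=\omega+US_z-Kn$. We call the state stable if all eigenvalues $\mu$ of its linearization have negative real part.

If $a=0$, the state is normal (N, $S_z=-S$) or inverted (I, $S_z=S$). At $S_z=\pm S$ the characteristic polynomial is
\begin{equation}
M(\mu)\big\{(\mu^2+\omega_a^2)[(\mu+\kappa)^2+\omega_\pm^2]\pm4g^2N\omega_a\omega_\pm\big\}.
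\label{poles}
\end{equation}
The mirror factors out, so the thresholds $g_\pm^2N=\omega_a(\omega_\pm^2+\kappa^2)/4|\omega_\pm|$ are those of Ref.~\cite{BMSK}. The remaining states have either $a_1\ne0$ (SRA) or $a_1=0\ne a_2$ (SRB).

\subsection{SRA phase}

For $a_1\ne0$ the equation for $S_z$ forces $S_y=0$. The other equations give
\begin{equation}
a=-\frac{2gS_x}{\chi-i\kappa},\qquad (4ga_1,0,W)=\sigma\mathbf S,\qquad \sigma=-\frac{8g^2\chi}{\chi^2+\kappa^2}=-\frac{2n\chi}{S_x^2}.
\label{sra}
\end{equation}
Hence $WS_x^2+2n\chi S_z=0$. Using $S_x^2=S^2-S_z^2$, we obtain
\begin{equation}
2KS_zn^2-\big[U(S^2+S_z^2)+2\omega S_z\big]n-\omega_a(S^2-S_z^2)=0,\qquad g^2=\frac{n(\chi^2+\kappa^2)}{4(S^2-S_z^2)} .
\label{branch}
\end{equation}
Conversely, for $|S_z|<S$, each root $n>0$ of the quadratic with $\chi\ne0$ gives a parity pair of SRA states at the stated $g$. Equation~(\ref{branch}) thus parametrizes all branches, including the coexisting ones.

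To linearize, put $\delta S_x=S_z\phi$, $\delta S_z=-S_x\phi$ and $q=-2\delta_0\,\delta b_1$. Then
\[
\dot\phi=-\sigma\,\delta S_y,\qquad \delta\dot S_y=\sigma S^2\phi-2\,\mathrm{Re}(\tilde g^*\delta a),\qquad \delta\dot a=-(\kappa+i\chi)\delta a-i\tilde g\phi+iaq,
\]
where $\tilde g=2gS_z-UaS_x$. By Eq.~(\ref{sra}), $\tilde g=a(i\kappa W-\chi V)/(\sigma S_x)$ with $V=\omega_a-Un$. We substitute $\delta a=a(X+iY)$ and $\phi=\sigma S_xZ$, and set $B=|\sigma|S$ and $C=4\delta_0^2\omega_mn$. This gives
\begin{eqnarray*}
\dot X=-\kappa X+\chi Y+\kappa WZ,&\quad&\dot Y=-\kappa Y-\chi X+\chi VZ+q,\\
\ddot Z+B^2Z=VX-\kappa WY/\chi,&\quad&\ddot q+2\Gamma_m\dot q+\Omega^2q=CX .
\end{eqnarray*}
With $A=\chi^2V^2+\kappa^2W^2>0$, the determinant of this system is
\begin{equation}
P(\mu)=(\mu^2+B^2)\big\{[(\mu+\kappa)^2+\chi^2]M(\mu)-C\chi\big\}-AM(\mu)+C\kappa^2W^2/\chi .
\label{P}
\end{equation}
On the imaginary axis $P(i\sqrt x)=P_e(x)+2i\sqrt x\,P_o(x)$, where
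\begin{eqnarray*}
P_e&=&(B^2-x)\big[(\kappa^2+\chi^2-x)(\Omega^2-x)-4\kappa\Gamma_mx-C\chi\big]-A(\Omega^2-x)+C\kappa^2W^2/\chi,\\
P_o&=&(B^2-x)\big[\kappa(\Omega^2-x)+\Gamma_m(\kappa^2+\chi^2-x)\big]-\Gamma_mA .
\end{eqnarray*}
The quadratic $P_o$ is convex and negative at $x=B^2$, so it has real roots $x_1<x_2$. By the Hermite-Biehler theorem \cite{Gant}, the state is stable exactly when the roots of $P_e$ and $P_o$ are positive and strictly interlace. Since $P_e\to-\infty$ as $x\to\infty$, \textit{an SRA state is stable if and only if}
\begin{equation}
x_1>0,\qquad P_e(0)>0,\qquad P_e(x_1)<0<P_e(x_2).
\label{crit}
\end{equation}
If one of these inequalities is strictly reversed, some eigenvalue has positive real part. Otherwise $P(\mu+\eta)$ would be stable for every $\eta>0$, and letting $\eta\to0$ would give the weak form of Eq.~(\ref{crit}).

\subsection{SRB phase}

For $a_1=0\ne a_2$, Eq.~(\ref{ea}) gives $\chi=0$ and $S_x\ne0$, and Eq.~(\ref{eS}) then gives $W=0$. Thus $U<0$ and, as in Refs.~\cite{BMSK,DB},
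\begin{equation}
n=-\frac{\omega_a}{U},\qquad S_x=-\frac{\kappa a_2}{2g},\qquad S_z=-\frac{\omega+K\omega_a/U}{U},\qquad S_y^2=S^2-S_x^2-S_z^2 .
\label{srb}
\end{equation}
For $S_y\ne0$ the linearization is block triangular. The first block is $\delta\dot S_x=-2Ua_2S_y\delta a_2$, $\delta\dot a_2=-\kappa\delta a_2-2g\delta S_x$. It drives the mirror, which in turn drives the block $\delta\dot S_z=4gS_y\delta a_1$, $\delta\dot a_1=-\kappa\delta a_1+a_2(U\delta S_z-q)$. The characteristic polynomial is therefore
\begin{equation}
M(\mu)\,(\mu^2+\kappa\mu-4gUa_2S_y)^2 .
\end{equation}
The pair with $a_2S_y>0$ is stable for every mirror, and the other pair is unstable.

\subsection{Phase portraits without stable steady states}

Let $\delta_0\ne0$ and $\omega_\pm\ne0$. If $U<0$, assume also that $|\omega+2\delta_0^2\omega_a/(U\omega_m)|>|U|S$, which excludes SRB states at small $\Gamma_m$. We first put $\Gamma_m=0$ and follow any sequence of steady states with $g\to\infty$. After passing to a subsequence there are three cases.

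At N or I, the constant term of the quartic in Eq.~(\ref{poles}) diverges while its other coefficients are fixed. After rescaling, its roots tend to the fourth roots of $1$ or $-1$, so one has positive real part.

For SRA states with bounded $n$, Eq.~(\ref{sra}) gives $S_x\to0$, $S_z\to\pm S$ and $\chi\to0$, and $B=|W|S/|S_z|$ is bounded. Then $Kn\to\omega_\pm$, and our assumptions keep $C$ and $W$ away from zero. Only the constant term of Eq.~(\ref{P}) diverges, and the same argument applies with sixth roots.

For SRA states with $n\to\infty$, we have $\chi\to-\infty$ and $B\ge4g|a_1|\to\infty$. Then $x_1=\Omega^2$, and since $|W|\le B$,
\[
P_e(x_1)=\frac{C}{|\chi|}\big[\chi^2(B^2-\Omega^2)-\kappa^2W^2\big]>0
\]
eventually. This reverses an inequality in Eq.~(\ref{crit}).

So for each large $g$ every steady state has an eigenvalue with positive real part. At fixed $g$ the steady states lie in a compact set as $\Gamma_m\to0$, and so the same holds for small $\Gamma_m>0$. The centre-stable manifold theorem \cite{Shub} shows that the initial conditions converging to such states have measure zero. \textit{Under the stated assumptions, for every sufficiently large $g$ there is a $\Gamma_*>0$ such that for $\Gamma_m<\Gamma_*$ all steady states are unstable and almost no trajectory converges.} Persistent motion is thus not confined to the strip $U>0$, $|\omega|<UN/2$ of Refs.~\cite{BMSK,DB}.

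\section{Chaotic phase}\label{chaos}

We now turn to the bad cavity regime $\epsilon=\omega_a/\kappa\ll1$. The parameters of Refs.~\cite{BMSK,DB} have $\epsilon\approx0.006$. We measure time in units of $1/\omega_a$ and put
\[
\mathbf S=S\mathbf s,\qquad a=\frac{gN}{\kappa}\alpha,\qquad b=-\frac{i\delta_0g^2N^2}{\kappa^2\omega_a}\zeta,\qquad w=1+s_z .
\]
The dimensionless parameters are
\begin{equation}
\ell=\frac{4g^2N}{\kappa\omega_a},\quad d=\frac{\omega_-}{\kappa},\quad u=\frac{UN}{2\kappa},\quad m=\gamma+i\nu=\frac{\Gamma_m+i\omega_m}{\omega_a},\quad k=\frac{\ell\,\delta_0^2N}{2\kappa\omega_a}.
\label{par}
\end{equation}
With $\Delta=d+uw$, Eqs.~(\ref{eS})--(\ref{eb}) become exactly
\begin{eqnarray}
\dot{\mathbf s}&=&\big(\ell\,\mathrm{Re}\,\alpha,\,0,\,1+\tfrac12u\ell|\alpha|^2\big)\times\mathbf s,\nonumber\\
\epsilon\dot\alpha&=&-(1+i\Delta+i\epsilon k\,\mathrm{Im}\,\zeta)\alpha-is_x,\label{scaled}\\
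\dot\zeta&=&-m\zeta+|\alpha|^2.\nonumber
\end{eqnarray}
The map $(\mathbf s,\alpha,\zeta)\to(-\mathbf s,\alpha^*,\zeta)$, which extends the duality of Ref.~\cite{BMSK}, sends $(\omega,k)$ to $(-\omega,-k)$. We may therefore work near N and allow $k<0$. A negative $k$ describes the physical system near I with $\omega$ reversed.

We hold $\ell,d,u,m$ fixed as $\epsilon\to0$, and define
\[
\lambda^2=\frac{\ell d}{1+d^2}-1=\frac{g^2}{g_-^2}-1,\qquad w_1=\frac{2(\ell-d-1/d)}{\ell+2u}.
\]
We assume that $g>g_-$ and that
\begin{equation}
d>0,\qquad d\ne1,\qquad \ell+2u>0,\qquad d+uw_1>0,\qquad 0<\gamma<\lambda .
\label{hyp}
\end{equation}
When $\omega>|U|N/2$ we have $d>0$ and $d+2u>0$. The third and fourth conditions then hold for every $g>g_-$.

\subsection{Elimination of the cavity field}

At $\epsilon=0$ the field is $\alpha_0=-is_x/(1+i\Delta)$, and the fast eigenvalues $-1\pm i\Delta$ have real part $-1$. By Fenichel's theorem \cite{Fen}, for small $\epsilon$ and bounded $\zeta$ and $k$ there is an attracting invariant manifold $\alpha=\mathcal A(\mathbf s,\zeta,\epsilon,k)$. It has any prescribed finite smoothness in all its arguments, and each nearby trajectory converges to a trajectory on it. The cutoff at large $|\zeta|$ used in its construction respects parity, so the manifold is parity symmetric. The disc $|\zeta|\le3/\gamma$ is forward invariant on it, so the cutoff plays no further role. The invariance equation gives
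\begin{equation}
\mathcal A=\alpha_0+\epsilon\alpha_1+O(\epsilon^2),\qquad \alpha_1=-\frac{\dot\alpha_0+ik\alpha_0\,\mathrm{Im}\,\zeta}{1+i\Delta}.
\label{a1}
\end{equation}
In such coefficients, dots denote derivatives along the $\epsilon=0$ flow.

Let $\xi\in\mathbb R^2$ be the stereographic coordinate of $\mathbf s$ with origin at N. The flow on the manifold is
\begin{equation}
\dot\xi=F(\xi)+\epsilon R(\xi,\zeta,\epsilon,k),\qquad \dot\zeta=-m\zeta+|\mathcal A|^2 .
\label{red}
\end{equation}
The functions $F$, $R$ and $\mathcal A$ are odd in $\xi$. Consequently
\begin{equation}
R,\ \partial_\zeta R=O(|\xi|),\qquad |\mathcal A|^2=O(|\xi|^2),\qquad \partial_\zeta|\mathcal A|^2=O(\epsilon|\xi|).
\label{orders}
\end{equation}
At $\epsilon=0$ the spin equations linearize at N to $\dot s_x=-s_y$, $\dot s_y=-\lambda^2s_x$. The eigenvalues of Eq.~(\ref{red}) at N are thus $\pm\lambda+O(\epsilon)$ and $-\gamma\pm i\nu$. Since $\gamma<\lambda$, the slowest decay is the ringing of the mirror.

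\subsection{The homoclinic pulse}

For $\epsilon=0$ the spin obeys $\dot{\mathbf s}=\mathbf B_0\times\mathbf s$, where $\mathbf B_0$ is the field of Eq.~(\ref{scaled}) at $\alpha=\alpha_0$. Differentiation shows that
\begin{equation}
I=\frac{\ell s_x^2}{2\Delta}-w-\frac{w}{d\Delta}\qquad\text{satisfies}\qquad \nabla_{\mathbf s}I=-\frac{1+\Delta^2}{\Delta^2}\,\mathbf B_0 ,
\end{equation}
so $I$ is conserved. Combining $I=0$ with $s_x^2+s_y^2=w(2-w)$ gives a figure eight,
\[
w=w_1\,\mathrm{sech}^2\theta,\qquad s_x=\pm\sqrt{2w(\Delta+1/d)/\ell},\qquad s_y=\pm w_1\sqrt{1+2u/\ell}\;\mathrm{sech}\,\theta\tanh\theta .
\]
On it $\Delta>0$ by Eq.~(\ref{hyp}), and the equation $\dot w=-\ell\Delta s_xs_y/(1+\Delta^2)$ becomes
\begin{equation}
\dot\theta=\lambda\,\frac{\Delta\sqrt{(\Delta+1/d)(d+1/d)}}{1+\Delta^2}>0 .
\label{theta}
\end{equation}
Each lobe is therefore an orbit homoclinic to N. Let $\xi_0(t)$ be one of them, with its tip $\theta=0$ at $t=0$. It emits a pulse of intensity $p=|\alpha_0|^2$, to which the mirror responds with
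\[
\zeta_0(t)=\int_{-\infty}^0e^{m\tau}p(t+\tau)\,d\tau .
\]

The term $\epsilon\alpha_1$ adds $\epsilon\mathbf B_1$ to the field. To first order $\dot I=\epsilon(1+\Delta^{-2})\,\mathbf B_1\cdot\dot{\mathbf s}$, where
\[
\mathbf B_1\cdot\dot{\mathbf s}=\ell\,\mathrm{Re}\big[\alpha_1^*(\dot s_x+\dot\Delta\alpha_0)\big],\qquad \dot s_x+\dot\Delta\alpha_0=i(1+i\Delta)\dot\alpha_0 .
\]
Inserting Eq.~(\ref{a1}) and using $s_x^2=(1+\Delta^2)p$, we find
\begin{equation}
\dot I=\epsilon\,(r-kf\,\mathrm{Im}\,\zeta)+O(\epsilon^2),\qquad r=\frac{2\ell|\dot\alpha_0|^2}{\Delta},\qquad f=\frac{\ell}{\Delta^2}\Big[\frac{1-\Delta^2}{2}\,\dot p+\frac{2p\Delta\dot\Delta}{1+\Delta^2}\Big].
\label{Idot}
\end{equation}
The term $r$ is the friction due to cavity retardation, and the term containing $f$ is the feedback of the mirror. Along $\xi_0(t)$ we define the following integrals over the whole time axis:
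\begin{equation}
L=\int r\,dt>0,\qquad G=\int f\,\mathrm{Im}\,\zeta_0\,dt,\qquad \hat p=\int e^{mt}p\,dt,\qquad \hat f=\int e^{-mt}f\,dt .
\label{ints}
\end{equation}
They converge because $p,f,r=O(e^{-2\lambda|t|})$. Suppose that
\begin{equation}
G\,\hat p\,\hat f\ne0 ,
\label{nd}
\end{equation}
a condition that we verify in Sec.~\ref{where}.

The unstable manifold of N in Eq.~(\ref{red}) is a curve and its stable manifold is a hypersurface. Their separation is thus one smooth function of $(\epsilon,k)$, which vanishes at $\epsilon=0$ for every $k$. At $\epsilon=0$ the bounded solution of the adjoint variational equation along $(\xi_0,\zeta_0)$ is $(\nabla_\xi I,0)$. By Melnikov's formula \cite{Palmer}, the suitably normalized separation is $\epsilon(L-kG)+O(\epsilon^2)$. We divide by $\epsilon$ and apply the implicit function theorem. For every small $\epsilon$ this gives an exact homoclinic orbit $(\xi_\epsilon,\zeta_\epsilon)$ at
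\begin{equation}
k=k(\epsilon)=k_*+O(\epsilon),\qquad k_*=L/G .
\label{kstar}
\end{equation}

This orbit tends to $(\xi_0,\zeta_0)$ as $\epsilon\to0$, and outside a fixed time interval it lies in a small neighbourhood of N. There $\dot\xi=[F'(0)+O(|\xi|+\epsilon)]\xi$ by Eq.~(\ref{orders}). Exponential dichotomies persist under small perturbations \cite{Coppel}. For any fixed $\beta$ with $\gamma<\beta<\lambda$ we therefore have
\begin{equation}
\xi_\epsilon(t)=O(e^{-\beta|t|}),\quad\text{uniformly for small }\epsilon .
\label{decay}
\end{equation}

\subsection{Horseshoes}

We use Shilnikov's theorem \cite{Shil,Deng}, with its genericity conditions in the analytic form of Refs.~\cite{BP11,HS}. Suppose that a smooth flow has a hyperbolic equilibrium at the origin with exactly one unstable eigenvalue $\lambda_u$. Suppose that the stable eigenvalues nearest the imaginary axis are a simple nonreal pair $-\gamma\pm i\nu$ with $\gamma<\lambda_u$. Let $x(t)$ be a homoclinic orbit, and let $\psi(t)\neq0$ be a bounded solution of the adjoint variational equation along it. If
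\begin{equation}
\liminf_{t\to\infty}e^{\gamma t}|x(t)|>0,\qquad \liminf_{t\to\infty}e^{\gamma t}|\psi(-t)|>0,
\label{gen}
\end{equation}
then every neighbourhood of the closed loop contains a horseshoe. This is a compact hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols.

The eigenvalue conditions hold for Eq.~(\ref{red}). For the first condition in Eq.~(\ref{gen}), Eq.~(\ref{decay}) and dominated convergence give
\[
\lim_{t\to\infty}e^{mt}\zeta_\epsilon(t)=\int e^{mt}|\mathcal A|^2dt=\hat p+o(1)\ne0 .
\]

The second condition fails at $\epsilon=0$, where the mirror does not act on the spin, so we must go to first order. Write $\psi=(\psi_\xi,\psi_\zeta)$, normalized to converge to $(\nabla_\xi I,0)$ on bounded time intervals as $\epsilon\to0$. It is bounded uniformly in $t$ and $\epsilon$, again by the persistence of the dichotomies on the two half lines. Let $v$ solve
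\[
\dot v=-mv+(\partial_\zeta|\mathcal A|^2)\,v,\qquad v(0)=i\hat f^*.
\]
By Eqs.~(\ref{orders}) and (\ref{decay}), the norm of $\partial_\zeta|\mathcal A|^2$ has time integral $O(\epsilon)$. Gronwall's inequality gives $v=e^{-mt}[i\hat f^*+O(\epsilon)]$ uniformly in $t$. With the real scalar product, the adjoint equation reads
\[
\frac{d}{dt}(\psi_\zeta\cdot v)=-\epsilon\,\psi_\xi\cdot(\partial_\zeta R)v .
\]
The right side is $O(\epsilon e^{-(\beta-\gamma)|t|})$, and $\psi_\zeta\cdot v\to0$ as $t\to+\infty$. At $\epsilon=0$, Eq.~(\ref{Idot}) gives $\nabla_\xi I\cdot(\partial_\zeta R)v=-kf\,\mathrm{Im}\,v$. Dominated convergence now yields
\[
\lim_{t\to-\infty}\psi_\zeta\cdot v=-\epsilon\big[k_*|\hat f|^2+o(1)\big]\ne0 .
\]
Since $v=O(e^{-\gamma t})$, the second condition holds for every small $\epsilon>0$.

The reduced flow therefore has a horseshoe at $k=k(\epsilon)$. The two cavity directions contract at a rate of order $1/\epsilon$, so it is also a hyperbolic set of the full flow. As such it survives small changes of all parameters \cite{Shub}.

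\subsection{Location of the phase}\label{where}

It remains to verify Eq.~(\ref{nd}). Along the pulse,
\begin{equation}
p=\frac{2w}{\ell d}\,[1+O(w)],\qquad f=\frac{1-d^2}{d^3}\,\dot w\,[1+O(w)],\qquad \dot\theta=\lambda[1+O(w)],
\label{tails}
\end{equation}
and the error terms vanish identically when $U=0$.

Take first $U=0$. Then $s_x=2\lambda(1+\lambda^2)^{-1}\mathrm{sech}\,\lambda t$, $p=s_x^2/(1+d^2)$ and $f=\ell(1-d^2)\dot p/2d^2$. The formula
\[
\int e^{\pm mt}\,\mathrm{sech}^2\lambda t\;dt=\frac{\pi m}{\lambda^2\sin(\pi m/2\lambda)}
\]
shows that $\hat p\hat f\ne0$. The function $Q=-\mathrm{Im}\,\zeta_0/\nu$ solves $\ddot Q+2\gamma\dot Q+|m|^2Q=p$. Integration by parts gives $\int\dot p\,\mathrm{Im}\,\zeta_0\,dt=2\gamma\nu\int\dot Q^2dt$. With Parseval's identity we obtain
\[
L=\frac{16\,\ell\lambda^3}{3d(1+d^2)(1+\lambda^2)^2},\qquad G=\frac{16\,\ell\lambda\gamma\nu(1-d^2)J}{d^2(1+d^2)^2(1+\lambda^2)^4},
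\]
where
\begin{equation}
J=\pi\int_0^\infty\frac{y^4\,dy}{\sinh^2(\pi y/2)\,\big|(\gamma/\lambda+iy)^2+\nu^2/\lambda^2\big|^2}>0 .
\end{equation}
So Eq.~(\ref{nd}) holds without exception, and $G$ has the sign of $1-d$.

Next take any $u$ and $d$ with $d+1/d+2u>0$, and let $g$ decrease to $g_-$ with $m/\lambda$ fixed. Then $w_1=O(\lambda^2)$. By Eq.~(\ref{tails}), $p/w_1$ and $f/(\lambda w_1)$, as functions of $\lambda t$, tend to the same limits as for $U=0$. They share a bound $O(e^{-3\lambda|t|/2})$, so dominated convergence applies. Equation~(\ref{nd}) therefore holds near threshold, and $G$ again has the sign of $1-d$. For every $u$, this covers all sufficiently small $d$.

Finally, take any parameters obeying Eq.~(\ref{hyp}). The transforms $\hat p$ and $\hat f$ are analytic in $m$. Neither vanishes identically, because $p$ and $f$ are nonzero by Eq.~(\ref{tails}). Put $c(\tau)=\int f(t)p(t+\tau)\,dt$, so that
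\begin{equation}
\int f(t)\,\zeta_0(t+T)\,dt=e^{-mT}\!\int_{-\infty}^Te^{m\tau}c(\tau)\,d\tau,\qquad \int_{-\infty}^{\infty}e^{m\tau}c(\tau)\,d\tau=\hat p\hat f .
\label{corr}
\end{equation}
The case $T=0$ shows that $G$ is the imaginary part of a Laplace transform. If $G$ vanished on an open set of $m$, this transform would be constant, hence zero, and $c$ would vanish for $\tau<0$. But $p$ is even and $f$ is odd, so $c$ is odd, and we would get $\hat p\hat f\equiv0$. Since $G\hat p\hat f$ is real analytic, Eq.~(\ref{nd}) can fail only on a closed set of $(\gamma,\nu)$ of measure zero.

We have proved our main result. \textit{Fix $\ell,d,u,m$ above threshold obeying Eqs.~(\ref{hyp}) and (\ref{nd}). The latter condition holds for almost every $m$, and for every $m$ if $U=0$. For all sufficiently small $\omega_a/\kappa$ there is a coupling
\begin{equation}
\delta_0^2N=\frac{2\kappa\omega_aL}{\ell\,|G|}\,\big[1+O(\omega_a/\kappa)\big]
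\label{main}
\end{equation}
at which the system has a Shilnikov orbit. It is homoclinic to N if $G>0$, and to I, with $\omega$ reversed, if $G<0$. On an open set of parameters around this point, Eqs.~(\ref{eS})--(\ref{eb}) have a horseshoe, and hence positive topological entropy and infinitely many periodic orbits.}

For $U=0$ the coupling is
\begin{equation}
\delta_0^2N=\frac{2\kappa\,\omega_a^3\,\omega^2\lambda^2(1+\lambda^2)}{3\,\Gamma_m\omega_m|\kappa^2-\omega^2|\,J}\,\big[1+O(\omega_a/\kappa)\big].
\end{equation}
The orbit is homoclinic to N for $0<\omega<\kappa$ and to I for $\omega<-\kappa$. This holds at every pump strength above threshold and every mirror frequency, provided $\Gamma_m<\lambda\omega_a$. With a fixed mirror and the same remaining parameters, Eq.~(\ref{lyap}) shows that every trajectory comes to rest.

The mirror shifts the cavity resonance by $\omega_ak\,\mathrm{Im}\,\zeta$, which is only a fraction $O(\epsilon)$ of the linewidth. What matters is that it still rings from one pulse when the next begins. If it is replaced by an instantaneous Kerr shift of the same size, the reduction above gives a flow on a sphere, which cannot have a horseshoe.

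\section{Time Evolution}\label{time}

A horseshoe need not attract, so we now examine the motion from open sets of initial conditions. We keep the assumptions of Eqs.~(\ref{hyp}) and (\ref{nd}).

For small $h\ne0$, let $\xi_h(t)$ be the $\epsilon=0$ orbit with $I=h$ that starts on $s_y=0$ near the tip $\xi_0(0)$. It circles one lobe from the inside if $h>0$, and both lobes from the outside if $h<0$. Let $T(h)$ be the time between successive tips. It is continuous and diverges as $h\to0$ from either side. By parity, the values $p_h,f_h,r_h$ of $p,f,r$ along this orbit have period $T$. Let $\zeta_h$ be the periodic solution of $\dot\zeta=-m\zeta+p_h$, and define
\begin{equation}
\mathcal M(h)=L_h-kG_h,\qquad L_h=\int_{-T/2}^{T/2}r_h\,dt>0,\qquad G_h=\int_{-T/2}^{T/2}f_h\,\mathrm{Im}\,\zeta_h\,dt .
\end{equation}
We use the coordinates $h=I$ and $z=\zeta-\zeta_h(0)$ on the section $s_y=0$. By Eq.~(\ref{Idot}), the map from one tip to the next is smooth and has the form
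\begin{equation}
h'=h+\epsilon\big[\mathcal M(h)+O(|z|)+O(\epsilon)\big],\qquad z'=e^{-mT}z+O(\epsilon),
\label{map}
\end{equation}
uniformly on compact intervals of $h$ that exclude zero.

We need the behaviour of $\mathcal M$ as $h\to0$. Choose $\eta>0$ with $\beta=\lambda-2\eta>\gamma$. The dichotomy near N gives $\xi_h,\xi_0=O(e^{-(\lambda-\eta)|t|})$ for $|t|\le T/2$. Since $I=O(|\xi|^2)$, evaluation at $t=T/2$ gives $h=O(e^{-(\lambda-\eta)T})$. Gronwall's inequality gives $\xi_h-\xi_0=O(|h|e^{(\lambda+\eta)|t|})$ on the same interval. The functions $p,f,r$ vanish to second order at N, so there they differ from their values on $\xi_0$ by $O(e^{-\beta T})$. It follows that, uniformly in $t$,
\[
p_h(t)=\sum_{j\in\mathbb Z}p(t+jT)+O(e^{-\beta T}),\qquad \zeta_h(t)=\sum_{j\in\mathbb Z}\zeta_0(t+jT)+O(e^{-\beta T}).
\]
Hence
\[
L_h=L+O(Te^{-\beta T}),\qquad G_h=\mathrm{Im}\sum_{j\in\mathbb Z}\int f(t)\,\zeta_0(t+jT)\,dt+O(Te^{-\beta T}).
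\]
We evaluate the sum with Eq.~(\ref{corr}) and the bound $c(\tau)=O(e^{-\lambda|\tau|})$. The term $j=0$ gives $G$. The integral with $j=1$ is $\hat p\hat fe^{-mT}+O(e^{-\lambda T})$. The others total $O(e^{-2\gamma T}+e^{-\lambda T})$. Therefore
\begin{equation}
\mathcal M(h)=L-kG-k\,e^{-\gamma T}\big[\mathrm{Im}\big(\hat p\hat fe^{-i\nu T}\big)+o(1)\big].
\label{wiggle}
\end{equation}
A damped oscillation of this kind is a known signature of a saddle focus \cite{GS}. At $k=k_*$ it makes $\mathcal M$ change sign infinitely often on both sides of $h=0$. This has two consequences.

First, we can choose $h_-<0<h_+$, as small as we like, with $\mathcal M(h_-)>0>\mathcal M(h_+)$. For some $c_0>0$ we have $\mathcal M\le-2c_0$ on an interval around $h_+$, also at nearby parameters. During $j$ consecutive returns in this interval, $|z|$ decays geometrically to $O(\epsilon)$. By Eq.~(\ref{map}), $h$ then increases by at most $\epsilon(c_1-c_0j)$, with $c_1$ independent of $\epsilon$ and $j$. Between returns $I$ changes by $O(\epsilon)$. For small $\epsilon$ no trajectory can cross this interval upwards. Likewise none can cross the interval around $h_-$ downwards.

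A trajectory starting near N thus stays in a thin layer around the figure eight. This layer contains the horseshoe and no steady state other than N. If $\xi$ stays small forever, the dichotomy forces $\xi\to0$ and then $\zeta\to0$. Otherwise the spin runs around the lobes infinitely often. \textit{On an open set of parameters around Eq.~(\ref{main}), every trajectory that starts close enough to N, and not on its stable manifold, emits an endless train of superradiant pulses.} For $G<0$ the same holds at I.

Second, given an integer $j$, choose $0<h_1<\dots<h_{2j}$ at which $\mathcal M$ has the signs $+,-,\dots,+,-$ for $k=k_*$. These signs persist for nearby $k$. By Sard's theorem, for almost every such $k$ the number $1/k$ is a regular value of $G_h/L_h$, and all zeros of $\mathcal M$ are then simple. Each interval $(h_{2i-1},h_{2i})$ contains a zero with $\mathcal M'<0$. Applied to the equations $(h'-h)/\epsilon=0$ and $z'=z$, the implicit function theorem continues this zero to a fixed point of Eq.~(\ref{map}). One multiplier is $1+\epsilon\mathcal M'+O(\epsilon^2)$, and the other two have modulus $e^{-\gamma T}+o(1)$. The cavity directions also contract, so the periodic orbit is exponentially stable. It therefore persists under small changes of the parameters. \textit{For every $j$ there are values of $k$ arbitrarily close to $k_*$ such that, for all sufficiently small $\omega_a/\kappa$, the system has at least $j$ coexisting stable limit cycles. They persist on an open set of parameters.}

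Multistability in an empty driven cavity \cite{MHG} relies on a large modulation of the cavity frequency. Here the modulation is small, and the cycles differ in how many times the mirror rings between two pulses.

\section{Effect of an external mechanical pump}

References~\cite{AB,DB} add the term $\eta_p(b+b^\dagger)$ to Eq.~(\ref{H}), which adds $-i\eta_p$ to Eq.~(\ref{eb}). The substitution $b=\tilde b-i\eta_p/(\Gamma_m+i\omega_m)$ restores Eqs.~(\ref{eS})--(\ref{eb}) exactly, with
\begin{equation}
\omega\;\longrightarrow\;\omega-\frac{2\delta_0\eta_p\omega_m}{\omega_m^2+\Gamma_m^2}.
\end{equation}
All our results hold with this effective frequency. The pump translates the whole phase portrait along the $\omega$ axis, including the chaotic and multistable regions. In particular the lowest threshold stays at $g^2N=\kappa\omega_a/2$. A constant pump cannot produce the symmetric enlargement of the superradiant regions described in Ref.~\cite{DB}.

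\section{Conclusion}

We have shown that a movable mirror adds new kinds of motion to the open Dicke model. The steady states and their stability are given exactly, and a weakly damped mirror can destabilize all of them outside the SRB window. In a bad cavity, a weak optomechanical coupling produces horseshoes, endless pulse trains and arbitrarily many stable limit cycles, for either sign of the back reaction and also without it. These last results hold for sufficiently small $\omega_a/\kappa$. We have not obtained a numerical bound on this ratio or on the width of the chaotic region. Whether the trapping layer also contains a strange attractor, and how many of the cycles survive quantum noise at finite $N$, remain open.

\end{document}
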